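\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{blanktheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\del}{\setminus}
\newcommand{\con}{/}

\begin{document}
\sloppy

\begin{abstract}
We show that the excluded minors for real-representability are universal.
Given a simple matroid $N$ of rank at least three and a system of polynomial equations, we construct a matroid $M$ that has $N$ as a spanning restriction. Over any infinite field that represents $N$, all proper minors of $M$ are representable, while $M$ is representable exactly when the system has a solution.
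We also show that, if a minor-closed class contains the real-representable matroids, then either each of them is a minor of one of its excluded minors, or the class has $2^{2^{n-o(n)}}$ members on $n$ elements. Finally, we answer a question of Campbell and Geelen on natural classes.
\end{abstract}

\title[Universality of excluded minors]{On the universality of the excluded minors for real-representability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How complicated can a minimal obstruction to real-representability be?
It has been known since Lazarson~\cite{Lazarson} that the list of excluded minors is infinite.
Mayhew, Newman, and Whittle~\cite{MNW} showed that every real-representable matroid occurs as a minor of some matroid on the list, and Campbell and Geelen~\cite{CG} added that complex-representability does not help.

\begin{theorem}[Campbell and Geelen]\label{CGthm}
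For every real-representable matroid $N$, some complex-representable excluded minor for real-representability has an $N$-minor.
\end{theorem}

These results concern what an excluded minor can contain, and not why it fails to be representable. In both constructions the reason is simple and does not depend on $N$. The matroids of~\cite{MNW} violate Ingleton's inequality, and a real representation of a matroid of~\cite{CG} would yield one of a fixed small excluded minor. In both, moreover, the rank grows with $|E(N)|$.
So one could still hope to describe the excluded minors of a given rank, or to decide easily whether a matroid is real-representable once its proper minors are known to be.

We show that both hopes fail. First, the rank need not increase at all.

\begin{theorem}\label{mainr}
Every simple real-representable matroid of rank at least three is a spanning restriction of a complex-representable excluded minor for real-representability.
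\end{theorem}

The hypotheses are necessary, since every excluded minor is simple and has rank at least three.
Second, the reason for non-representability can be prescribed at will. By a \emph{system} we mean a finite set of polynomial equations with integer coefficients. Theorem~\ref{mainr} is the case $x^2+1=0$ of our main result.

\begin{theorem}\label{main}
Let $N$ be a simple matroid of rank at least three and let $\Sigma$ be a system. There is a simple matroid $M$, having $N$ as a proper spanning restriction, such that, for every infinite field $\bF$ over which $N$ is representable,
\begin{enumerate}[(i)]
\item every proper minor of $M$ is $\bF$-representable, and
\item $M$ is $\bF$-representable if and only if $\Sigma$ has a solution in $\bF$.
\end{enumerate}
\end{theorem}

Mn\"ev~\cite{Mnev} and Sturmfels~\cite{Sturmfels} showed that matroids can encode arbitrary systems. Theorem~\ref{main} says that this can be done with no trace of the obstruction left in any proper minor. It follows that real-representability remains $\exists\bR$-complete for complex-representable rank-$3$ matroids whose proper minors are all rational-representable. It also follows that the excluded minors are \emph{strictly} harder to recognize than the real-representable matroids, unless $\exists\bR$ is closed under complementation; see Section~\ref{FURTHER}.

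Campbell and Geelen remark that the theorem of Mayhew, Newman, and Whittle is made plausible by counting, since there are $2^{2^n/\poly(n)}$ matroids on $n$ elements~\cite{Knuth} and only $2^{\poly(n)}$ of them are representable~\cite{Nelson}. Our second result shows that scarcity alone forces the phenomenon. Following~\cite{CG}, a class is \emph{natural} if it is closed under isomorphism, minors, adding coloops, direct sums, and principal extensions. The matroids representable over a given infinite field form such a class.

\begin{theorem}\label{count}
Let $\cM$ be a minor-closed class that contains a natural class $\cN$. Then either every matroid in $\cN$ is a minor of an excluded minor for $\cM$, or the number of $n$-element matroids in $\cM$ is $2^{2^{n-o(n)}}$.
\end{theorem}

There are at most $2^{2^n}$ matroids on $n$ elements, so the bound is best possible up to the $o(n)$ term. The theorem contains that of~\cite{MNW} and its analogue for gammoids~\cite{Mayhew}. Unlike the generalization due to Mat\'u\v{s}~\cite{Matus}, it does not require the class to satisfy any rank inequality.

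Lastly, it is asked in~\cite[Question~5.1]{CG} whether, for natural classes $\cM_1\subsetneq\cM_2$, every member of $\cM_1$ is a minor of an excluded minor for $\cM_1$ that lies in $\cM_2$. In Section~\ref{NATURAL} we observe that a theorem of Sims~\cite{Sims} gives a negative answer, and we show that the answer remains negative when $\cM_1$ contains all complex-representable matroids.

\section{Preliminaries}

Our notation is that of Oxley~\cite{Oxley}.

\subsection*{Free bases}

If $X\subseteq B\subseteq Y$ for some basis $B$ of $M$, then we write $M[X,Y]$ for $(M|Y)\con X$. Its bases are the sets $B-X$, where $B$ ranges over the bases of $M$ between $X$ and $Y$. Every minor of $M$ has this form.

A basis $B$ is \emph{free} if $(B-\{e\})\cup\{f\}$ is a basis for all $e\in B$ and $f\notin B$. The following converse to circuit-hyperplane relaxation is well known.

\begin{lemma}\label{tighten}
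Let $M$ be a matroid of rank $r$, where $0<r<|E(M)|$, and let $\cS$ be a set of free bases, any two of which share at most $r-2$ elements. Then the bases of $M$ outside $\cS$ are the bases of a matroid $M_{\cS}$, in which each member of $\cS$ is a circuit-hyperplane.
\end{lemma}

\begin{proof}
Removing one member of $\cS$ leaves the others free, so it suffices to check basis exchange when $\cS=\{B\}$. Let $B_1,B_2\ne B$ be bases, let $e\in B_1-B_2$, and suppose that the exchange provided by $M$ is $(B_1-\{e\})\cup\{f\}=B$. Take $f'\in B_2-B$. Then $f'\in B_2-B_1$, and $(B_1-\{e\})\cup\{f'\}=(B-\{f\})\cup\{f'\}$ is a basis other than $B$. Finally, a dependent $r$-set is a circuit-hyperplane if every single exchange turns it into a basis.
\end{proof}

\subsection*{Projections}

\begin{lemma}\label{project}
Let $V$ be an $r$-dimensional subspace of a finite-dimensional vector space $V'$ over an infinite field. Given finitely many vectors in $V'$, there is a linear map $V'\to V$ that fixes $V$ pointwise and takes every independent set of $r$ of the given vectors to a basis.
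\end{lemma}

\begin{proof}
The linear maps that fix $V$ form an affine space. Each independent $r$-set imposes the non-vanishing of a determinant. This determinant is not identically zero, because $V$ and the span of the set have a common complement. Since the field is infinite, the conditions can be met simultaneously.
\end{proof}

\subsection*{Cross-ratios and equations}

A \emph{quadruple} in a simple matroid is a sequence $(p_1,p_2,p_3,p_4)$ of distinct collinear elements. In a representation over $\bF$, its \emph{cross-ratio} $\crs(p_1,p_2,p_3,p_4)\in\bF-\{0,1\}$ is the coordinate of $p_4$ when $p_1,p_2,p_3$ are given the projective coordinates $\infty,0,1$. For five distinct collinear points we have
\begin{align}
\crs(p_1,p_2,p_3,p_4)+\crs(p_1,p_3,p_2,p_4)&=1,\label{crsum}\\
\crs(p_1,p_2,p_3,p_4)\,\crs(p_1,p_2,p_4,p_5)&=\crs(p_1,p_2,p_3,p_5).\label{crprod}
\end{align}

Accordingly, we call a system \emph{normal} if each equation has the form $x+y=1$ or $xy=z$. A solution is \emph{proper} if no variable takes the value $0$ or $1$. The next lemma concentrates all of the difficulty of a system in a single equality.

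\begin{lemma}\label{normal}
From a system $\Sigma$ one can compute, in polynomial time, a normal system $\Sigma'$ with two distinguished variables $s$ and $s'$ such that, over every infinite field,
\begin{enumerate}[(i)]
\item $\Sigma'$ has a proper solution with $s\neq s'$, and
\item $\Sigma'$ has a proper solution with $s=s'$ if and only if $\Sigma$ has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
By naming intermediate results, we may assume that $\Sigma$ consists of equations $f_i(x_1,\ldots,x_n)=0$ of degree at most two with coefficients $\pm1$. Let
$$g_i=f_i(x_1'+x_1'',\ldots,x_n'+x_n'')+(s-s')(w_i'+w_i'').$$
Each element of an infinite field is a sum of two elements outside $\{0,1\}$. So the system formed by the equations $g_i=0$ satisfies (i) and (ii), and it remains to make it normal.

Write $g_i=(\mu_1+\cdots+\mu_k)-(\nu_1+\cdots+\nu_l)$, where the terms are monomials with coefficient $1$, possibly repeated. Take new variables $\tau$ and $u$. For each monomial $y_1\cdots y_d$, introduce variables for the successive products $\tau y_1,\ \tau y_1y_2,\ldots$, each defined by an equation of the form $xy=z$. Next introduce variables for the successive sums $u+\tau\mu_1,\ u+\tau\mu_1+\tau\mu_2,\ldots$ and $u+\tau\nu_1,\ u+\tau\nu_1+\tau\nu_2,\ldots$, each defined by an equation of the form $x+y=z$. Use the same variable for the two complete sums.

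As $\tau\ne0$, a proper solution of these equations satisfies $g_i=0$. Conversely, a proper solution of $g_i=0$ extends to a proper solution of these equations: we need only avoid finitely many values for $\tau$, and then finitely many for $u$.

Finally, replace each equation $x+y=z$ by $az=x$, $bz=y$, and $a+b=1$, where $a$ and $b$ are new. If $x,y,z$ are non-zero and $x+y=z$, then $x/z$ and $y/z$ lie outside $\{0,1\}$, so no proper solution is lost.
\end{proof}

\section{The Construction}\label{CONSTRUCTION}

It is classical that a chain of perspectivities preserves cross-ratios. We will route such a chain through prescribed elements of a matroid, in such a way that breaking any one of its incidences releases the constraint. Until the proof of Theorem~\ref{main},
\begin{itemize}
\item $K$ is a simple matroid of rank $r\ge3$,
\item $P$ and $P'$ are quadruples of $K$, and
\item $Z$ is a subset of $E(K)$.
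\end{itemize}
Elements outside $E(K)$ are called \emph{new}.

Let $m=(2r+3)(|Z|+1)+1$, and call $t\in\{1,\ldots,m\}$ \emph{special} if $t\equiv1\pmod{2r+3}$. The special indices are $1$, $m$, and $|Z|$ others. Choose pairwise disjoint $(r-2)$-element sets $W_1,\ldots,W_m$ as follows. For each special $t\notin\{1,m\}$ the set $W_t$ contains exactly one element of $Z$, and all other elements of these sets are new. Thus $W=W_1\cup\cdots\cup W_m$ contains $Z$.

Let $P_0=P$ and $P_m=P'$, and let $P_1,\ldots,P_{m-1}$ be disjoint sequences of four further new elements. Write $P_t=(p_{t,1},\ldots,p_{t,4})$. The \emph{rungs} are the $r$-element sets
$$H(t,k)=W_t\cup\{p_{t-1,k},\,p_{t,k}\}\qquad(1\le t\le m,\ 1\le k\le4).$$

Take the direct sum of $K$, a copy of $U_{2,4}$ on each of $P_1,\ldots,P_{m-1}$, and a coloop for each new element of $W$, and truncate it to rank $r$. Each summand is simple and meets each rung in at most one element, so the rungs are free bases. Two rungs with the same index $t$ meet in $W_t$, and two rungs with different indices share at most one element.

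By Lemma~\ref{tighten} we may therefore turn all of the rungs into circuit-hyperplanes. We denote the resulting matroid by $K^+$, and say that it is obtained by adding a \emph{ladder from $P$ to $P'$ through $Z$}. Note that $K^+$ is simple and has $K$ as a spanning restriction. Since no rung contains two elements of $K$, each line of $K$ is a flat of $K^+$.

\begin{lemma}\label{force}
In every representation of $K^+$ we have $\crs(P)=\crs(P')$.
\end{lemma}

\begin{proof}
Fix $t$ and pass to the $2$-dimensional quotient by the span of $W_t$. The union of $W_t$ with two elements of $P_{t-1}$, or with two elements of $P_t$, differs from a rung by one exchange and so is a basis. Hence both lines map isomorphically onto the quotient. Since $H(t,k)$ is dependent, $p_{t-1,k}$ and $p_{t,k}$ map to the same point. Thus $\crs(P_{t-1})=\crs(P_t)$.
\end{proof}

The main work of this section is to show that the ladder imposes no other condition.

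\begin{lemma}\label{extend}
Consider a representation of $K$ over an infinite field $\bF$.
\begin{enumerate}[(i)]
\item If $\crs(P)=\crs(P')$, then it extends to an $\bF$-representation of $K^+$.
\item If $\crs(P)\ne\crs(P')$, and $P$ and $P'$ are flats of $K$, then, for each rung $H$, it extends to an $\bF$-representation of the matroid obtained from $K^+$ by relaxing $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v_e:e\in E(K))$ be the given vectors in $V=\bF^r$. In case (ii) we may assume, by permuting the four positions in all of the quadruples at once, that $H=H(j,4)$. In case (i), let $j=1$. We call a rung \emph{intact} unless we are in case (ii) and it is $H$.

Choose injective linear maps $\phi,\phi':\bF^2\to V$ and vectors $q_1,q_2,q_3,q_4,q_4'\in\bF^2$ such that $\phi$ takes $(q_1,q_2,q_3,q_4)$ to the points of $P$, and $\phi'$ takes $(q_1,q_2,q_3,q_4')$ to the points of $P'$. In case (i) we take $q'_4=q_4$. In case (ii) the five vectors are pairwise independent. Let $q_{t,k}=q_k$, except that $q_{t,4}=q_4'$ when $t\ge j$.

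Up to scaling, there are finitely many non-zero $x\in\bF^2$ for which $\phi(x)$ or $\phi'(x)$ is parallel to some $v_e$. These include every $q_{t,k}$. Choose pairwise independent linear functionals $(\alpha_w:w\in W)$ on $\bF^2$, none of which vanishes on any such $x$.

We first build the ladder in a larger space. Let $V'$ be obtained from $V$ by adjoining an independent vector $v_w$ for each new $w\in W$. For $0\le t\le m$ let
$$\phi_t(x)=\phi(x)+\sum_{w\in W_1\cup\cdots\cup W_t}\alpha_w(x)v_w,$$
and for $0<t<m$ assign the vector $\phi_t(q_{t,k})$ to $p_{t,k}$. Let $R$ be the image of $\phi_m-\phi'$. Since $W$ has at least two new elements, $R\cap V=0$. So we may regard $V$ as a subspace of $V'/R$, where $\phi_m$ agrees with $\phi'$.

In $V'/R$, any three elements of $P_t$ are dependent. Each intact rung is also dependent, because $\phi_t-\phi_{t-1}$ takes its values in the span of $W_t$. By Lemma~\ref{project}, it remains to prove the following.

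\begin{claim}
Let $X$ be a non-empty set of at most $r$ elements that contains no circuit of $K$ and at most two elements of each of $P_1,\ldots,P_{m-1}$. If $X$ is the support of a linear dependency in $V'/R$, then $X$ is an intact rung.
\end{claim}

Let $c(e)$ be the coefficient of $e$ in the dependency. In $V'$, the corresponding linear combination equals $\phi'(x)-\phi_m(x)$ for some $x\in\bF^2$. For $0<t<m$ let $y_t=\sum_k c(p_{t,k})q_{t,k}$, and note that $y_t=0$ if and only if $X$ misses $P_t$. For $1\le t\le m$ let $x_t=x+y_t+\cdots+y_{m-1}$, so that $y_t=x_t-x_{t+1}$. Comparing components in $V'$ gives
\begin{align}
c(w)&=-\alpha_w(x_t)\quad\text{for each new } w\in W_t,\label{newpart}\\
\sum_{e\in E(K)}c(e)v_e&=\phi'(x_m)-\phi(x_1)-\sum_t\sum_{z\in W_t\cap Z}\alpha_z(x_t)v_z.\label{oldpart}
\end{align}
If every $x_t$ were zero, then $X$ would be a dependent subset of $E(K)$. So there is a \emph{run}, by which we mean a maximal interval $[a,b]$ of indices $t$ with $x_t\ne0$.

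For $t$ in a run, let $\delta_t$ be the number of $w\in W_t$ with $\alpha_w(x_t)=0$. Then $\delta_t\le1$. If $\delta_t=1$, then neither $\phi(x_t)$ nor $\phi'(x_t)$ is parallel to the vector of an element of $K$; in particular, $x_t$ is parallel to none of $q_1,q_2,q_3,q_4,q_4'$. Hence a run $[a,b]$ has the following properties.
\begin{enumerate}[(a)]
\item If $a>1$, then $|X\cap P_{a-1}|\ge1+\delta_a$. If $b<m$, then $|X\cap P_b|\ge1+\delta_b$.
\item For $a\le t\le b$, exactly $r-2-\delta_t$ elements $w\in W_t$ have $\alpha_w(x_t)\ne0$, and the new ones among them are in $X$.
\end{enumerate}

\emph{A run contains at most one special index.} Otherwise it contains $r+1$ disjoint pairs $\{t,t+1\}$ of non-special indices. For each such pair, $X$ meets $W_t\cup P_t\cup W_{t+1}$; if it did not, then by~\eqref{newpart} two independent functionals would vanish on $x_t=x_{t+1}$. This gives $|X|>r$.

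\emph{There is only one run.} We show that each run $[a,b]$ accounts for at least $r-1$ new elements of $X$ in $P_{a-1}\cup W_a\cup W_b\cup P_b$. By (a) and (b), this holds if $a>1$ and $W_a\cap Z=\emptyset$, and also if $b<m$ and $W_b\cap Z=\emptyset$. In the remaining case $a$ and $b$ are both special, so $a=b\notin\{1,m\}$, and we find at least $2(1+\delta_a)+(r-3-\delta_a)\ge r-1$ new elements. Different runs account for disjoint sets, and $2(r-1)>r$.

So let $[a,b]$ be the unique run. At most one term on the right of~\eqref{oldpart} is non-zero, and this has the following consequences.
\begin{itemize}
\item If $a=1$, then $|X\cap E(K)|\ge1+\delta_a$.
\item If $b=m$, then $|X\cap E(K)|\ge1+\delta_b$.
\item If $z\in W_t\cap Z$ and $\alpha_z(x_t)\neq0$, then $|X\cap E(K)|\ge1$, with equality only when $X\cap E(K)=\{z\}$.
\end{itemize}
At most one of these cases occurs. We may therefore use the counts in (a) and (b) without exceptions, with $X\cap E(K)$ standing in for $X\cap P_0$, for $X\cap P_m$, or for $z$. If $a<b$, they give $|X|\ge2(r-1)>r$. Hence $a=b$ and
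$$r\ge|X|\ge(r-2-\delta_a)+2(1+\delta_a)=r+\delta_a.$$
Thus $\delta_a=0$, and $X$ consists of $W_a$ and two other elements.

If $1<a<m$, these elements are $p_{a-1,k}$ and $p_{a,l}$, where $q_{a-1,k}$ and $q_{a,l}$ are both parallel to $x_a$. Then $k=l$, and $X$ is an intact rung. If $a=1$, they are $p_{1,k}$ and an element $e\in E(K)$ with $v_e$ parallel to $\phi(q_{1,k})$. When $q_{1,k}=q_{0,k}$ we have $e=p_{0,k}$, and again $X$ is an intact rung. Otherwise we are in case (ii) and $e$ is a fifth element on the line spanned by $P$, although $P$ is a flat. The case $a=m$ is symmetric. This proves the claim and the lemma.
\end{proof}

We now prove Theorem~\ref{main}. Ladders are used twice: first to encode the equations of $\Sigma'$, and then to impose $s=s'$ by means of a single ladder that passes through every element built so far.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=r(N)$, and let $\Sigma'$, $s$, and $s'$ be given by Lemma~\ref{normal}. Take the direct sum of $N$, a $4$-point line for each variable of $\Sigma'$, and a $5$-point line for each equation of the form $xy=z$. Let $K_0$ be its truncation to rank $r$. Order the line of each variable $x$ as a quadruple $Q_x$.

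We obtain $K$ from $K_0$ by adding the following ladders one at a time, each through the empty set.
\begin{itemize}
\item For each equation $x+y=1$, where $Q_x=(p_1,p_2,p_3,p_4)$, we add a ladder from $(p_1,p_3,p_2,p_4)$ to $Q_y$.
\item For each equation $xy=z$, with line $\{p_1,\ldots,p_5\}$, we add ladders from $(p_1,p_2,p_3,p_4)$ to $Q_x$, from $(p_1,p_2,p_4,p_5)$ to $Q_y$, and from $(p_1,p_2,p_3,p_5)$ to $Q_z$.
\end{itemize}
Note that $Q_s$ and $Q_{s'}$ are flats of $K$. Let $M=M(N,\Sigma)$ be obtained from $K$ by adding one last ladder, from $Q_s$ to $Q_{s'}$ through $E(K)$. Then $M$ is simple and has $N$ as a proper spanning restriction.

Let $\bF$ be an infinite field over which $N$ is representable, and consider a proper solution of $\Sigma'$ in $\bF$. Give the points of $Q_x$ the coordinates $\infty,0,1,x$. Give the points on the line of an equation $xy=z$ the coordinates $\infty,0,1,x,z$; these are distinct because $y\ne1$. Lemma~\ref{project} yields a representation of $K_0$ with the same cross-ratios. By~\eqref{crsum}, \eqref{crprod}, and Lemma~\ref{extend}(i), it extends to $K$. Thus each proper solution gives a representation of $K$ in which $\crs(Q_x)=x$ for every variable $x$.

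If $\Sigma$ has a solution in $\bF$, then we can take $s=s'$, and $M$ is $\bF$-representable by Lemma~\ref{extend}(i). Conversely, if $M$ is $\bF$-representable, then by Lemma~\ref{force} the values $\crs(Q_x)$ form a proper solution of $\Sigma'$ with $s=s'$. This proves (ii).

For (i), take a proper solution with $s\ne s'$. By Lemma~\ref{extend}(ii), for each rung $H$ of the last ladder, the matroid $M^H$ obtained from $M$ by relaxing $H$ is $\bF$-representable. Every element $e$ of $M$ lies in one such rung $H$ and avoids another such rung $H'$. Then $M\del e=M^H\del e$ and $M\con e=M^{H'}\con e$, so both are $\bF$-representable.
\end{proof}

Three free coextensions make any matroid simple and of rank at least three, and they preserve representability over infinite fields. So Theorem~\ref{main} applies to an arbitrary matroid $N$ if we ask only for an $N$-minor. In particular, it implies Theorem~\ref{CGthm}.

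\section{Natural Classes}\label{NATURAL}

Recall that, in the \emph{principal extension} of a matroid by an element $e$ into a flat $F$, the sets of old elements that span $e$ are those that span $F$. A natural class is closed under truncation, since we may extend freely and then contract. It is also closed under the following standard operation.

Given subsets $(A_e:e\in E)$ of $E(M)$, the \emph{induced} matroid on $E$ has as its independent sets those $X$ for which $(A_e:e\in X)$ has a transversal that is independent in $M$. To construct it, extend principally by each $e$ into the closure of $A_e$, and then delete $E(M)$. Indeed, when $e$ is added, $X\cup\{e\}$ is independent if and only if $X\cup\{a\}$ is independent for some $a\in A_e-X$.

\subsection*{Classes with few members}

As in Knuth's lower bound~\cite{Knuth}, we will obtain many matroids by discarding arbitrary subsets of a large family of bases. What we need in addition is that a prescribed minor appears between any two bases in the family.

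Let $\cH$ be a family of subsets of $\{1,\ldots,s\}$. A \emph{bypass} of $\sigma\in\cH$ is a sequence $i_0<i_1<\cdots<i_l$, with $l\ge1$ and $i_0,i_l\in\sigma$, in which each consecutive pair lies in a member of $\cH-\{\sigma\}$. The next lemma is an application of the deletion method of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{hyper}
For $h\ge2$ and $0<\varepsilon<1$, there exist $s\geq 1$ and a family $\cH$ of $h$-element subsets of $\{1,\ldots,s\}$ such that no member of $\cH$ has a bypass, and every subset of size at least $\varepsilon s$ contains a member of $\cH$.
\end{lemma}

\begin{proof}
Select each $h$-set independently with probability $p=c/s^{h-1}$, where the constant $c$ is chosen so that $p\binom{\lceil\varepsilon s\rceil}{h}\ge8s$ for large $s$. By Chernoff's bound, with probability at least $1-2^se^{-s}$, every set of size at least $\varepsilon s$ contains at least $4s$ selected sets.

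The consecutive pairs of a shortest bypass lie in distinct members. So the expected number of selected sets that have a bypass is at most
$$s^hp\,h^2\sum_{l\ge1}\frac{s^{l-1}}{(l-1)!}\,(s^{h-2}p)^l=h^2c^2e^c.$$
Thus, for large $s$, there is an outcome as above in which fewer than $s$ selected sets have a bypass. Discard those sets.
\end{proof}

\begin{lemma}\label{plant}
Let $L$ be a matroid with at least two elements in a natural class $\cN$, and let $0<\varepsilon<1$. For all large $n$, there is an $n$-element matroid $G\in\cN$ with a set $\cB$ of at least $2^{(1-2\varepsilon)n}$ bases such that, for distinct $I,J\in\cB$, we have $|I-J|\ge2$ and $G[I\cap J,I\cup J]$ has an $L$-minor.
\end{lemma}

\begin{proof}
Take $s$ and $\cH$ from Lemma~\ref{hyper}, with $h=|E(L)|$. For each $\sigma\in\cH$, let $L_\sigma$ be a copy of $L$ whose elements are labelled by $\sigma$, in such a way that the $r(L)$ smallest labels form a basis $B_\sigma$. Let $b_i$ be the number of $\sigma$ with $i\in B_\sigma$.

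Let $m=\lfloor n/2s\rfloor$; we may assume that $m\ge|\cH|$. Take the direct sum of the matroids $L_\sigma$, together with $m$ coloops labelled $i$ for each $i\in\{1,\ldots,s\}$. Let $E_1,\ldots,E_s$ be disjoint sets of size $2m$, and let $G$ be the matroid induced on their union, where, for $e\in E_i$, the set $A_e$ consists of all elements labelled $i$. Then $G\in\cN$. A set $X$ is a basis of $G$ if and only if there are bases $B'_\sigma$ of the matroids $L_\sigma$ with
\begin{equation}\label{profile}
|X\cap E_i|=m+|\{\sigma:i\in B'_\sigma\}|\quad\text{for each }i.
\end{equation}
At the end we add fewer than $2s$ coloops, to $G$ and to each member of $\cB$, in order to reach $n$ elements.

Let $q=\min_i\binom{2m}{m+b_i}$, which is $2^{2m-o(m)}$, and for each $i$ fix $q$ subsets of $E_i$ of size $m+b_i$. Choosing one of them for each $i$ gives $q^s$ bases of $G$. For each of these bases, at most $2^sq^{\varepsilon s}$ of them differ from it on fewer than $\varepsilon s$ of the sets $E_i$. So we can greedily select a family $\cB$, any two members of which differ on at least $\varepsilon s$ of the sets $E_i$, such that
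$$|\cB|\ge2^{-s}q^{(1-\varepsilon)s}\ge2^{(1-2\varepsilon)n}.$$

Let $I,J\in\cB$ be distinct. There is some $\sigma\in\cH$ such that $I$ and $J$ differ on $E_i$ for every $i\in\sigma$; in particular $|I-J|\ge2$. Choose $e_i\in E_i\cap(I-J)$ for each $i\in B_\sigma$, and $e_i\in E_i\cap(J-I)$ for each $i\in\sigma-B_\sigma$. Let $Y=\{e_i:i\in\sigma\}$. The matroid $G[I-Y,I\cup Y]$ is a minor of $G[I\cap J,I\cup J]$, and we show that $e_i\mapsto i$ is an isomorphism from it to $L_\sigma$.

By~\eqref{profile}, each basis of $L_\sigma$ gives a basis of this minor. Conversely, let $X$ be a basis of $G$ between $I-Y$ and $I\cup Y$, and take bases $B'_\tau$ as in~\eqref{profile}. For each $\tau\ne\sigma$, pair the labels in $B_\tau-B'_\tau$ with those in $B'_\tau-B_\tau$, and draw an arc from the first member of each pair to the second. By the choice of $B_\tau$, every arc goes from a smaller label to a larger one.

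For $i\notin\sigma$ we have $|X\cap E_i|=m+b_i$, so $i$ has equal in-degree and out-degree. If there were any arcs, a maximal directed path would therefore have both ends in $\sigma$, and would be a bypass. Hence $B'_\tau=B_\tau$ for all $\tau\neq\sigma$, and $X\cap Y$ corresponds to the basis $B'_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Suppose that $N\in\cN$ is not a minor of any excluded minor for $\cM$. Let $L$ be obtained from $N$ by adding a loop $\lambda$ and a coloop. Fix $0<\varepsilon<1$, take $G$ and $\cB$ from Lemma~\ref{plant}, and let $r=r(G)$.

Add a coloop $c$ to the truncation of $G$, and let $Q$ be the matroid induced on $E(G)$ by the sets $A_e=\{e,c\}$. Then $Q\in\cN$, and the bases of $Q$ are the $r$-sets that have rank at least $r-1$ in $G$. So each basis of $G$ is a free basis of $Q$, and Lemma~\ref{tighten} gives a matroid $Q_\cS$ for each $\cS\subseteq\cB$.

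For a single basis $I\in\cB$ we have $Q_{\{I\}}\in\cN$. Indeed, it is the matroid induced in the same way, but with $A_e=\{e\}$ for $e\in I$. To see this, note that each basis $B\ne I$ of $Q$ has an element $e\notin I$ such that $B-\{e\}$ is independent in $G$, because $I$ contains no circuit of $G$.

We claim that $Q_\cS\in\cM$ for every $\cS\subseteq\cB$. If not, then some $K=Q_\cS[X,Y]$ is an excluded minor for $\cM$. If at most one member of $\cS$ lies between $X$ and $Y$, then $K$ is a minor of $Q$ or of some $Q_{\{I\}}$, and so $K\in\cN\subseteq\cM$. Hence two members of $\cS$ lie between $X$ and $Y$. By the choice of $\cB$, there are sets $X\subseteq X'\subseteq Y'\subseteq Y$ such that $G[X',Y']$ may be identified with $L$.

Consider the $r$-sets $X'\cup\{\lambda\}\cup D$, where $D\subseteq E(N)$ and $|D|=r(N)$. Such a set has rank $r-1-(r(N)-r_N(D))$ in $G$. So it is not in $\cS$, and it is a basis of $Q$ exactly when $D$ is a basis of $N$. Thus $K$ has an $N$-minor, contrary to the choice of $N$. This proves the claim.

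It follows that, for large $n$, the class $\cM$ contains at least $2^{2^{(1-2\varepsilon)n}}/n!$ non-isomorphic $n$-element matroids. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection*{Classes with one excluded minor}

The first outcome of Theorem~\ref{count} can fail even when $\cM=\cN$ and $\cN$ is not the class of all matroids. For $M(K_4)$ the following result is contained in the work of Sims~\cite{Sims}. We give a short proof that also covers the Fano matroid.

\begin{theorem}\label{one}
If $L$ is $M(K_4)$ or $F_7$, then the matroids with no $L$-minor form a natural class.
\end{theorem}

\begin{proof}
Since $L$ is connected, only principal extensions need attention. Suppose that $M$ has no $L$-minor, but that its principal extension $M'$ by $e$ into $F$ has one. Contracting an element of $M$ in $M'$ again gives a principal extension. So we may assume that $L$ is $M'|S$ or $(M'\con e)|S$ for some set $S$.

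In the first case $e\in S$, and $e$ lies in two triangles of $L$. Both of these span $F$, so $r_M(F)=1$ and $e$ can be replaced by a parallel element of $M$. This is a contradiction.

So $L=(M'\con e)|S$. As $L$ is not a minor of $M$, we have $r_M(F)\ge2$ and $S$ spans $F$. For $X\subseteq S$, the rank $r_M(X)$ is $r_L(X)+1$ if $X$ spans $F$, and is $r_L(X)$ otherwise. In particular $r_M(S)=4$.

Call a triangle of $L$ \emph{raised} if it spans $F$ in $M$. Note that, if $x\in S$ lies in every raised triangle, then the triangles avoiding $x$ force $r_M(S-\{x\})\le 3$. In that case every triangle containing $x$ is raised, since $r_M(S)=4$. It follows that there are at least two raised triangles, and these meet in some element $x$. Their closures in $M$ are distinct planes that both contain $F\cup\{x\}$, so $F$ is a line through $x$. Each raised triangle now spans $x$ in $M$, hence in $L$, and so contains $x$. Therefore $x\notin\cl_M(S-\{x\})$ and $M|(S-\{x\})=L\del x$.

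Let $\{x,f\}$ be a basis of $F$. A set $X\subseteq S-\{x\}$ spans $x$ in $L$ if and only if $f\in\cl_M(X\cup\{x\})$. If $f\in\cl_M(S-\{x\})$, this is equivalent to $f\in\cl_M(X)$, and so $M|((S-\{x\})\cup\{f\})\cong L$. Otherwise it is equivalent to $x\in\cl_M(X\cup\{f\})$, and so $(M\con f)|S=L$. Either way we have a contradiction.
\end{proof}

This answers the question of Campbell and Geelen. Let $\cM_1$ be the class of matroids with no $F_7$-minor, and let $\cM_2$ be the class of all matroids. Then $\cM_1$ contains every complex-representable matroid, but its only excluded minor has no $U_{2,4}$-minor.

Nor does it help for both classes to be small. Let $\cM_2$ be the class of real-representable matroids, and let $\cM_1$ consist of its members with no $M(K_4)$-minor. The only excluded minor for $\cM_1$ in $\cM_2$ is $M(K_4)$.

\section{Further uses of the construction}\label{FURTHER}

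The class $\exists\bR$ consists of the decision problems that reduce in polynomial time to the solvability of a system over $\bR$. We describe a simple rank-$3$ matroid by listing its triangles. Real-representability of such matroids is $\exists\bR$-complete; see~\cite{Mnev,KMM}. When $r(N)=3$, the matroid $M(N,\Sigma)$ of Section~\ref{CONSTRUCTION} can be computed in polynomial time, which gives the following.

\begin{theorem}\label{hard}
\leavevmode
\begin{enumerate}[(i)]
\item Real-representability is $\exists\bR$-hard even for rank-$3$ matroids that are complex-representable and whose proper minors are representable over every infinite field.
\item Recognizing the rank-$3$ excluded minors for real-representability is complete for the class of differences $A-B$ with $A,B\in\exists\bR$. In particular, this problem is not in $\exists\bR$ unless $\exists\bR$ is closed under complementation.
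\end{enumerate}
\end{theorem}

\begin{proof}
Given equations $f_i=0$, let $\Sigma$ be the single equation $t^2+\sum_if_i^2=0$, where $t$ is a new variable. It always has a complex solution, and it has a real solution exactly when the given equations do. Applying Theorem~\ref{main} to $U_{3,3}$ and $\Sigma$ proves (i).

A matroid is an excluded minor when its single-element deletions and contractions are all real-representable and it is not. So the problem in (ii) belongs to the stated class. For hardness, take systems $\Sigma_1$ and $\Sigma_2$, and let $N=M(U_{3,3},\Sigma_1)$ and $M=M(N,\Sigma_2)$. If $\Sigma_1$ has no real solution, then $N$ is a proper minor of $M$ that is not real-representable. Otherwise Theorem~\ref{main} applies with $\bF=\bR$. Hence $M$ is an excluded minor if and only if $\Sigma_1$ has a real solution and $\Sigma_2$ has none.
\end{proof}

The proof of (ii) works over any infinite field, and over $\bQ$ the separation needs no complexity assumption. A recent preprint of Bhargava and Burungale~\cite{BB} shows that $\bZ$ is a Diophantine subset of $\bQ$. Given that result, Matiyasevich's theorem~\cite{Mat} implies that every computably enumerable set reduces to the solvability of systems over $\bQ$. The rank-$3$ excluded minors for rational-representability are then complete for the differences of computably enumerable sets. Thus neither they nor their complement can be listed by an algorithm, whereas the rational-representable matroids can.

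We end with a question about the remaining gap in Theorem~\ref{count}.

\begin{question}
Can the bound $2^{2^{n-o(n)}}$ in Theorem~\ref{count} be improved to $2^{2^n/\poly(n)}$?
\end{question}

\end{document}
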